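# Rare Switching Rates of Reaction-Diffusion Chains in Provably Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of $L$ bistable reactors switches between metastable states at a rate that is exponentially small in $L$. Nicholson and Gingrich computed this rate with tensor networks for $L\le 8$ and observed a subexponential cost, with no bound on the error or the bond dimension. We prove that polynomial cost is attainable for all $L$. For any open one-dimensional reaction-diffusion network, we construct a nonnegative matrix product operator that matches *every entry* of the time-$t$ propagator to relative error $\varepsilon$, at cost $e^{O(t)}\,\mathrm{poly}(L/\varepsilon)$. If single voxels forget the initial state exponentially fast, we show that every microstate probability, however small, relaxes in time $O(\ln(L/\varepsilon))$. The switching rate can then be computed deterministically to relative error $\varepsilon$ in time $\mathrm{poly}(L/\varepsilon)$. For the Schlögl chain, we reduce the relaxation condition to a finite test and prove it in both a weakly and a strongly coupled bistable regime. We assume neither detailed balance nor a reaction coordinate.

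## I. Introduction

Rare transitions set the long timescales of noisy chemical systems. Away from equilibrium, their rates are usually obtained by sampling trajectories. Direct simulation costs as much as the waiting time, and the efficiency of forward flux sampling [1] depends on a good progress coordinate.

Nicholson and Gingrich [2] proposed evolving the whole ensemble as a matrix product state (MPS). They reproduced the switching rates of Schlögl chains with up to eight voxels, and their timings suggested polynomial scaling. Later work has treated committors and steady states [3,4]. Neural networks have reached eight voxels in one and two dimensions [5], and instanton theory gives weak-noise asymptotics [6]. Most recently, tensor trains have been used to guide unbiased importance sampling [7]. The variance there is controlled by the accuracy of the tensor train, and the authors note the lack of guarantees that moderate ranks suffice.

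The obstacle to a guarantee is that the answer has size $e^{-cL}$. Rigorous tensor network bounds for dynamics and steady states control a *norm* of the error [8–11], and they give no polynomial bound at a tolerance of $e^{-cL}$. Likewise, mixing in total variation, proved in [12] for noisy systems with product steady states, does not give the relative accuracy of such a small probability. Expansions give control of individual configurations for irreversible dynamics, but they require high noise or weak coupling [13,14].

Here we control relative errors directly, without a small parameter. To our knowledge, this gives the first proven polynomial-time algorithm for the switching problem of Ref. [2]. The results are analytical, and we report no numerics.

Sec. II defines the models and the rate. Sec. III introduces a clock representation and two lemmas. Sec. IV constructs the tensor network, for arbitrary rate constants. Sec. V obtains the rate under a relaxation condition, and Sec. VI examines that condition for the Schlögl chain. Sec. VII discusses the mechanism and what remains open. Proofs are in the appendices.

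## II. Models and rates

### A. Open reaction-diffusion chains

Each of $L$ voxels in a line has a finite state set $S$, of size $q$. *Reactions* change one voxel according to an irreducible rate matrix. *Hops* change two neighboring voxels, at rates that depend only on those two. The rules are the same along the chain.

We assume throughout that the network is **open**: any change that a hop can make to one voxel can also be made by a reaction. This holds for any number of species with capped occupancies, provided each species is fed and degraded.

The main example is the Schlögl chain, with $S=\{0,\dots,M\}$. A voxel of volume $V$ holding $n$ molecules gains and loses one at rates

$$r_+(n)=c_3V+\frac{c_1n(n-1)}{V},\qquad r_-(n)=c_4n+\frac{c_2n(n-1)(n-2)}{V^2},\tag{1}$$

with all $c_i>0$. Each molecule hops to each neighbor at rate $d$. Events that would exceed $M$ are suppressed. Ref. [2] absorbs $V$ into the constants.

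We write $H$ for the full rate matrix, $X_t$ for the trajectory, $\sigma,\eta$ for microstates, and $\pi$ for the steady state. The positive constants $c,C$ may change from line to line. They depend on the model, but never on $L$, $t$ or $\varepsilon\in(0,1/2)$. Costs count arithmetic operations.

### B. Rate constants

As in Ref. [2], the basins are hypercubes $\mathcal A=S_A^L$ and $\mathcal B=S_B^L$, where $S_A,S_B\subset S$ are disjoint and nonempty. Start from a distribution $p_0$ on $\mathcal A$, by default $\pi$ conditioned on $\mathcal A$. Let $\tau_{\mathcal B}$ be the first time in $\mathcal B$. The rate is

$$k=1/\langle\tau_{\mathcal B}\rangle .$$

Ref. [2] uses this definition for its benchmark. Its tensor network calculation instead reads off the plateau of the first-passage flux $j(t)$, the probability density of $\tau_{\mathcal B}$. We treat both quantities. Let $P$ project onto $\mathcal B$, and put $Q=\mathbb I-P$.

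## III. Clock representation

We use the standard graphical construction. In a suitable unit of time, each voxel and each bond carries an independent Poisson clock of rate one. Each ring applies an independent random map, possibly the identity, to that voxel or pair of voxels. The total ring rate is $\Lambda=2L-1$, and one ring has the transition matrix

$$K=\mathbb I+H/\Lambda .$$

The same clocks drive all initial states.

The *cone* of an interval of voxels is traced backward through a time window. Each edge of the interval moves outward by one voxel when the bond just beyond it rings. The interval *leaks by $w$* if an edge moves at least $w$ steps. In a window of length $t$, the Poisson tail gives

$$\Pr(\text{leak by }w)\le 2(et/w)^w.\tag{2}$$

If there is no leak, the final state of the interval depends only on initial states and clocks within $w$ voxels of it.

Our first lemma says that changing a few voxels of the final state has a bounded price, even when that state is extremely unlikely.

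**Lemma 1.** *There is a constant $C_0$ such that, for every initial distribution, $t\ge1/4$, microstate $\sigma$ and set $W$ of voxels,*

$$\Pr(X_t=\sigma\text{ outside }W)\le e^{C_0|W|}\Pr(X_t=\sigma).$$

In particular, a voxel takes each of its states with probability at least $e^{-C_0}$, given all the other voxels. Hence

$$e^{-C_0L}\le\Pr(X_t\in\mathcal B)\le e^{-cL}.\tag{3}$$

These statements also hold for $\pi$.

Now divide the chain into cells of $\ell$ voxels, the last possibly shorter. A cell *leaks* if it leaks by $\ell$. An event is *local* to a cell if it depends only on clocks inside that cell and its two neighbors. Events local to cells at least three apart are independent. Put $\beta_0=15C_0+3$.

**Lemma 2.** *Fix an initial microstate and $t\ge1$. Suppose each cell has a local "defect" event that includes leaking and has probability at most $e^{-\beta_0\ell}$. Then for every $\sigma$,*

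$$\Pr(\text{some defect}\mid X_t=\sigma)\le(1+e^{-\ell})^L-1 .$$

Sufficiently rare local defects therefore stay rare after conditioning on any final state. Both lemmas are proved in App. A.

## IV. Tensor networks with relative accuracy

We call an MPS or a matrix product operator (MPO) *nonnegative* if all its tensor entries are. Such states were studied by Temme and Verstraete [9].

**Theorem 1.** *For every open chain and $t\ge1$, there is a nonnegative MPO $G$ with*

$$(1-\varepsilon)\langle\sigma|e^{Ht}|\eta\rangle\le\langle\sigma|G|\eta\rangle\le\langle\sigma|e^{Ht}|\eta\rangle\qquad\text{for all }\sigma,\eta .$$

*Its bond dimension and the cost of constructing it are at most $e^{Ct}(L/\varepsilon)^C$.*

The construction (App. B) cuts time into short slabs, in which the ringing bonds form short runs. The index on a bond records the runs through it, and histories whose records are too long are discarded. This bookkeeping follows cluster constructions of thermal MPOs [15]. The new step is Lemma 2, which bounds the discarded part of each entry relative to that entry.

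Entrywise bounds survive multiplication by nonnegative operators. Thus $G$ gives $P(\mathcal B_t|\mathcal A_0)$ to relative error $\varepsilon$ from any nonnegative initial MPS. An absorbing boundary can also be included.

**Corollary.** *Suppose reactions connect all states of $S\setminus S_B$ without entering $S_B$. Let $p_0$ be a nonnegative MPS on $\mathcal A$ with bond dimension $\kappa$. For $t\ge1$, a randomized algorithm finds $j(t)$ to relative error $\varepsilon$, with probability at least $3/4$, at expected cost $e^{Ct}(\kappa L/\varepsilon)^C$.*

The threshold basins of the Schlögl chain meet the hypothesis. Ref. [2] evolves a uniform distribution for a fixed time, projects onto $\mathcal A$, and measures the absorbed flux after another fixed time. Theorem 1 supplies the projected state and the corollary supplies the flux. The quantity computed in Ref. [2] therefore has a polynomial-time approximation with guaranteed relative error, *for all rate constants*.

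## V. The many-body rate

To obtain $k$ itself, we must know how long to evolve. A voxel is *settled* by a time window if the clocks in that window give it the same final state from every initial microstate. This is the local form of coupling from the past [16]. Let $\theta_L(t)$ be the largest probability, over voxels, of being unsettled by a window of length $t$. The **relaxation condition** is

$$\theta(t)\equiv\sup_L\theta_L(t)\le Ce^{-\gamma t}\quad\text{for some }\gamma>0.\tag{R}$$

The rate $\gamma$ may be arbitrarily small, so long-lived metastability is allowed. Condition (R) concerns one voxel under typical noise. In one dimension it nevertheless controls every microstate.

**Theorem 2.** *Under (R), for $t\ge C\ln(L/\varepsilon)$ and all $\sigma,\eta$,*

$$\left|\frac{\langle\sigma|e^{Ht}|\eta\rangle}{\pi(\sigma)}-1\right|\le\varepsilon .$$

The difficulty is that conditioning on a rare $\sigma$ might favor long memory. The proof (App. C) excludes this with a count over time scales. Memory that persists from $2s$ to $s$ time units before the end costs a factor $e^{-\gamma s}$, and it can reach only $O(s)$ final voxels. Each doubling of $s$ therefore adds a fixed cost per voxel reached. These costs accumulate without bound, while Lemma 1 caps the gain per voxel at $e^{C_0}$.

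We can now express the rate as a short contraction. Define

$$a_m=\langle\mathbf 1|(QK)^mP|\pi\rangle ,$$

the stationary probability of being in $\mathcal B$ and then lying outside it after each of the next $m$ rings.

**Theorem 3.** *Assume (R). Parts (a) and (b) hold for all sufficiently large $L$ and every $p_0$ on $\mathcal A$.*

*(a) For $1\le m\le L$,*

$$k=\Lambda a_m\left[1+O(e^{-cm})\right],\qquad cL\,\pi(\mathcal B)\le k\le CL\,\pi(\mathcal B).$$

*(b) If $C\ln(L/\varepsilon)\le t\le e^{cL}$, then $|j(t)/k-1|\le\varepsilon+Ce^{-cL}$.*

*(c) For every $L$, a deterministic algorithm computes $k$ to relative error $\varepsilon$ at cost $(L/\varepsilon)^C$.*

Part (a) is a quantitative instance of Aldous's clumping picture of rare visits [17]. With Eq. (3), it proves that $k$ decays exponentially in $L$, as observed in Ref. [2]. Part (b) proves that the plateau exists and gives the inverse mean passage time. Both are derived in App. D.

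*Proof of (c).* Take $m=\lceil C\ln(1/\varepsilon)\rceil$. If $L<m$, or $L$ is below the constant threshold in (a), solve the linear equations for $\pi$ and the passage times directly. This costs $q^{O(L)}\le\varepsilon^{-C}$. Otherwise, proceed in three steps.

1. Build $G$ at time $C\ln(L/\varepsilon)$ and apply it to any microstate. By Theorems 1 and 2, the result $|\tilde\pi\rangle$ has polynomial bond dimension and matches every entry of $\pi$ to relative error $O(\varepsilon)$.
2. Write $K$ and $Q$ as nonnegative MPOs. The operator $K$ is a sum of nonnegative one- and two-voxel terms, so bond dimension $q^2+2$ suffices. For $Q$, a two-valued index records whether a voxel outside $S_B$ has appeared. Thus $(QK)^m$ has bond dimension at most $(2q^2+4)^m\le\varepsilon^{-C}$.
3. Contract $\Lambda\langle\mathbf 1|(QK)^mP|\tilde\pi\rangle$ without truncation.

Nonnegativity and part (a) give relative error $O(\varepsilon)$. Rescaling $\varepsilon$ finishes the proof. ∎

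## VI. Relaxation of the $L$-voxel Schlögl model

For the Schlögl chain, the random maps can be chosen to preserve the order of occupancies (App. E). Condition (R) then becomes a statement about ordinary averages. Define

$$\Delta_{L,x}(t)=\langle n_x(t)\rangle_{\rm full}-\langle n_x(t)\rangle_{\rm empty},$$

where the chain starts with every voxel at $M$ or at $0$. Time is measured in clock units.

**Theorem 4.** *For the Schlögl chain:*

*(a) (R) holds if and only if there is an integer $t\ge1$ with $\Delta_{L,x}(t)<1/(9t)$ for all $x\le L\le16t+1$.*

*(b) (R) holds whenever the total-variation mixing time is $o(L/\ln L)$.*

*(c) For any reaction constants, volume and cap, (R) holds for all $d$ below a positive threshold.*

*(d) Suppose $f(u)=c_3-c_4u+c_1u^2-c_2u^3$ has roots $0<\rho_-<\rho_0<\rho_+$, with $\rho_0\ne(\rho_-+\rho_+)/2$. Let $M=\lfloor\mu V\rfloor$. There are finite thresholds such that (R) holds whenever $d\ge d_1$, $\mu\ge\mu_1(d)$ and $V\ge V_1(d,\mu)$.*

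By part (a), one finite calculation certifies Theorem 3 for chains of every length. Parts (c) and (d) make Theorem 3 unconditional in two bistable regimes. The second has strong coupling and high barriers, and it covers every bistable cubic except those at the Maxwell point. The proofs are in Apps. E and F.

## VII. Discussion

The polynomial scaling suggested by Ref. [2] can be achieved with a guarantee on relative error. For the finite-time Schlögl flux this holds at all rate constants. For the true rate it holds under (R).

The results also constrain the mechanism. For $L\le8$, Ref. [2] found evidence for a single interface crossing the chain. Under (R), however, the flux reaches its plateau in time $O(\ln L)$. By Lemma 2, influence travels only $O(\ln L)$ voxels in that time, with high probability given the final state. A very long chain must therefore switch through many separate local events.

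Three limitations remain. First, we have not verified (R) at the particular parameters of Ref. [2], and we have no proof that it holds at all Schlögl parameters. Gray's ergodicity theorem for two-state monotone chains [18] suggests that it may, although general noisy chains can retain memory forever [19]. Second, the degree of our polynomials depends on the model and is very large. The theorems do not show that our construction is faster in practice, nor that the variational algorithm of Ref. [2] converges. Third, both the contraction and the count over time scales rely on one dimension.

## Appendix A: Proofs of the lemmas

### 1. Lemma 1

Fix an initial microstate, a time $t$, and an interval $I$ of at most three voxels. Let $\Gamma$ bound the total rate of events involving such an interval. Let $r_{\min}$ be the smallest nonzero reaction rate, and put $A=1+\Gamma/r_{\min}$.

Let $\omega$ be the history of the voxels outside $I$, and $\Pr^\circ$ its law when $I$ is deleted. Let $N$ count the jumps of the voxels bordering $I$, and let $R$ count the jumps internal to $I$.

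By openness, every $\omega$ possible in the full chain is possible under $\Pr^\circ$. The path measure can thus be written $\Pr^\circ(d\omega)\,m(d\xi|\omega)$, where $\xi$ is the history of $I$. The weight $m$ is a product of:

- one rate for each internal jump;
- a ratio of a hop rate to a reaction rate for each hop across the border of $I$;
- a survival factor between $e^{-\Gamma t}$ and $1$.

Summing over the possible explanations of each bordering jump gives at most $A$. Summing and integrating over $R$ internal jumps gives at most $(\Gamma t)^R/R!$. Hence $\int z^Rm(d\xi|\omega)\le A^Ne^{z\Gamma t}$ for $z\ge1$.

Write $\mathbb E_\sigma$ for expectation given $X_t=\sigma$, and $p^\circ(\sigma)$ for the $\Pr^\circ$-probability that $\omega$ ends in agreement with $\sigma$. We have shown

$$\Pr(X_t=\sigma)\,\mathbb E_\sigma[z^RA^{-N}]\le e^{z\Gamma t}p^\circ(\sigma).\tag{A1}$$

Now let $t\in[1/4,1/2]$, and keep only histories in which $I$ changes by reactions alone. Irreducibility gives

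$$\Pr(X_t=\sigma')\ge c\,p^\circ(\sigma)\quad\text{whenever }\sigma'=\sigma\text{ outside }I.\tag{A2}$$

Let $\nu<\infty$ be the largest $\mathbb E_\sigma$-expected number of jumps of any voxel. Let $I$ consist of a maximizing voxel and its neighbors, so that $\mathbb E_\sigma R\ge\nu$ and $\mathbb E_\sigma N\le2\nu$. Take $z=A^4$ and $\sigma'=\sigma$. Jensen's inequality with (A1) and (A2) gives $A^{2\nu}\le C$. Thus $\nu\le C$, uniformly in $L$ and in both end states.

Finally take $I$ to be one voxel and $z=1$. The same inequalities give $\Pr(X_t=\sigma')\ge c\Pr(X_t=\sigma)$ whenever $\sigma$ and $\sigma'$ differ at one voxel. This extends to all $t\ge1/4$ and all initial distributions by averaging over $X_{t-1/4}$. Changing the voxels of $W$ one at a time proves the lemma with $e^{C_0}=q/c$. ∎

### 2. Lemma 2

Suppose $X_t=\sigma$ and the defective cells form the set $Z\neq\emptyset$. Then the following event $F$ occurs: every cell at distance at least three from $Z$ does not leak and ends in agreement with $\sigma$.

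The event $F$ depends on different clocks from the defects in $Z$. It implies $X_t=\sigma$ outside at most $5\ell|Z|$ voxels, so Lemma 1 gives $\Pr(F)\le e^{5C_0\ell|Z|}\Pr(X_t=\sigma)$.

At least a third of the defects in $Z$ are mutually independent, so all of them occur with probability at most $e^{-\beta_0\ell|Z|/3}$. The product of the two bounds is $e^{-\ell|Z|}\Pr(X_t=\sigma)$. Summing over $Z$ proves the lemma. ∎

## Appendix B: Construction of the MPO

**Truncation.** Put $\beta=\beta_0+2$, and cut $[0,t]$ into $n=\lceil4e^\beta t\rceil$ equal slabs. A bond rings in a given slab with probability $p\le e^{-\beta}/4$. A *run* is a maximal string of consecutive bonds that ring in one slab.

Let $y_b$ be the total length, over all slabs, of the runs containing bond $b$. In one slab, $b$ lies in a run of length $i$ with probability at most $ip^i$. Slabs are independent, so

$$\mathbb E\,e^{\beta y_b}\le\Big(1+\sum_{i\ge1}i4^{-i}\Big)^n\le2^n .$$

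Take $\ell=\lceil Ct+\ln(2L/\varepsilon)\rceil$ and define

$$\langle\sigma|G|\eta\rangle=\Pr(X_t=\sigma,\ y_b<\ell\text{ for all }b\mid X_0=\eta).$$

Call a cell defective if it leaks, or if $y_b\ge\ell$ for a bond $b$ whose left voxel it contains. This event is local, because only bonds within $\ell-1$ of $b$ are needed to decide whether $y_b\ge\ell$. For $C$ large, its probability is at most

$$2(et/\ell)^\ell+\ell\,2^ne^{-\beta\ell}\le e^{-\beta_0\ell}.$$

Lemma 2 bounds the discarded fraction of each entry by $e^{\varepsilon/2}-1\le\varepsilon$.

**Tensors.** Within one slab, the probability of a ringing pattern and a final state, given the initial state, factorizes:

- Each silent bond contributes $1-p$.
- Each isolated voxel contributes its reaction propagator.
- Each run contributes the probability that, in isolation, all its bonds ring and its voxels reach their final states.

The index on bond $b$ specifies, for each slab, either that $b$ is silent or the run through $b$ with its initial and final states. A run of length $i$ has at most $iq^{2i+2}\le(2q^4)^i$ descriptions. There are at most $2^{n+\ell}$ lists of lengths with sum below $\ell$. The bond dimension is therefore at most $2^n(4q^4)^\ell$.

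The tensor of a voxel sums over its own states at the intermediate slab boundaries. It vanishes unless those states and its two bond indices describe the same history. It carries the factors for slabs in which it is isolated, for runs that begin at it, and for silences of its right bond. The contraction of these nonnegative tensors is $G$.

By inclusion-exclusion over silent bonds, the weight of a run of length $i$ follows from $2^i$ matrix exponentials of dimension $q^{i+1}$. The total cost is $Le^{O(n+\ell)}\le e^{Ct}(L/\varepsilon)^C$.

Each run weight is at least $e^{-C(i+1)}$: let the bonds ring only in the first half of the slab, and let reactions reach the target in the second half. So $O(\ell)$ digits, with weights rounded down, suffice. This proves Theorem 1. ∎

**The corollary.** Let $\Phi(\sigma)$ be the rate of entering $\mathcal B$ from $\sigma$, with $\Phi=0$ on $\mathcal B$. Then

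$$j(t)=\mathbb E[\Phi(X_t);\,\tau_{\mathcal B}>t],\qquad \mathbb E\,\Phi(X_t)=\Lambda\langle\mathbf 1|PKQe^{Ht}|p_0\rangle .$$

Theorem 1 gives the second quantity, so it remains to estimate their ratio.

Fix end states $\eta\in\mathcal A$ and $\sigma\notin\mathcal B$, and a voxel $x$ with $\sigma_x\notin S_B$. Take $I=\{x\}$ in App. A. Histories in which $x$ only reacts, stays outside $S_B$ and ends at $\sigma_x$ have total $m$-weight at least $e^{-Ct}$. Hence

$$\Pr(X_t=\sigma,\ \tau_{\mathcal B}>t)\ge e^{-Ct}p^\circ(\sigma).$$

Split $[0,t]$ into windows with lengths in $[1/4,1/2]$ and condition on their end states. The bound on $\nu$ then gives $\mathbb E_\sigma N\le Ct$. By (A1) and Jensen's inequality, $p^\circ(\sigma)\ge e^{-Ct}\Pr(X_t=\sigma)$. The ratio is therefore at least $e^{-Ct}$.

Build $G$ with tolerance $\varepsilon'=\varepsilon e^{-Ct}/10$. Sample all indices of the nonnegative network $\langle\mathbf 1|PKQG|p_0\rangle$, including the states at slab boundaries, by a sweep along the chain. Fill in each run and each isolated voxel by rejection sampling, which accepts with probability at least $e^{-C\ell}$.

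The resulting trajectory is within $\varepsilon'$, in total variation, of the $\Phi$-weighted ensemble. By Chebyshev's inequality, the fraction of $O(e^{Ct}/\varepsilon^2)$ samples that avoid $\mathcal B$ estimates the ratio as required. ∎

## Appendix C: Relaxation of every microstate

### 1. Unsettled voxels are sparse

**Lemma 3.** *Assume (R), and fix $\beta>0$. For all sufficiently large $T$ and $\ell$, the number $U$ of voxels in a cell of width $\ell$ that are unsettled by a window of length $T$ satisfies $\mathbb E\,e^{\beta U}\le e^\ell$.*

*Proof.* Going backward from the end of the window, lay down layers $i=1,\dots,J$ of durations $s_i=2^is$. Divide layer $i$ into boxes of width $w_i=vs_i$, nested dyadically. The integers $v,J,s$ are chosen below, and $T$ need only exceed $\sum_is_i$.

For a box $b$, let $b^+$ be its union with its two neighbors. Call $b$ *fast* if $b^+$ leaks by $w_i$ during its layer. Call it *slow* if it is not fast and some voxel of $b^+$ is unsettled by that layer. Then

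$$\Pr(\text{fast})\le2(e/v)^{w_i},\qquad\Pr(\text{slow})\le3w_i\theta(s_i).$$

Different layers are independent, as are boxes at least five apart in one layer.

Let $b_i$ be the box of layer $i$ that contains a voxel $x$. If $b_i$ is not fast, the cone of $b_i^+$ through layer $i$ stays inside $b_{i+1}^+$. So if no $b_i$ is fast, then for each $i$ the final state of $x$ is determined by the later clocks and the state of $b_i^+$ at the later end of layer $i$. If in addition some $b_i$ is not slow, $x$ is settled. Therefore

$$U\le\sum_i\sum_b w_i\left(\mathbf 1_{b\text{ fast}}+J^{-1}\mathbf 1_{b\text{ slow}}\right),$$

where $b$ runs over the boxes of layer $i$ that meet the cell. Hölder's inequality over the five residue classes gives

$$\mathbb E\,e^{\beta U}\le\prod_{i,b}\left[1+2(e^{5\beta+1}/v)^{w_i}+3w_i\theta(s_i)e^{5\beta w_i/J}\right]^{1/5}.$$

Choose $v\ge e^{5\beta+2}$, which makes the second term at most one. Next choose $J\ge10\beta v/\gamma$. The third term is then at most $Cvs_ie^{-\gamma s_i/2}$, which is at most one for large $s$.

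For $\ell\ge J$ there are at most $\ell+2J\le3\ell$ factors. Their product is at most $3^{3\ell/5}\le e^\ell$. ∎

### 2. Proof of Theorem 2

Fix the initial state $\eta$. Take a window of length $2T$ and cells of width $\ell=uT$, where $T$ is an integer and $u=\lceil2e^{\beta_0+2}\rceil$.

Call a cell *stale* if, over the first half of the window, it leaks or has an unsettled voxel. This event is local and depends only on first-half clocks. For large $T$, its probability is at most

$$\ell\,\theta(T)+2(e/u)^\ell\le e^{-\gamma'\ell},\qquad\gamma'=\tfrac12\min(\gamma/u,1).$$

Let $\psi(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$. Choose $\alpha\in(0,1/2)$ with $5[C_0\alpha+\psi(\alpha)]\le\gamma'/6$.

Call a cell *defective* if it leaks over the whole window, or if more than $\alpha\ell$ of its voxels are unsettled by the second half. This event is also local. By Eq. (2) and Lemma 3 with $\beta=(\beta_0+2)/\alpha$, its probability is at most $3e^{-(\beta_0+1)\ell}\le e^{-\beta_0\ell}$ for large $T$. Lemma 2 therefore applies.

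Now suppose that $X_{2T}=\sigma$, that no cell is defective, and that the stale cells form the set $Z\ne\emptyset$. Call a cell *near* if it is within distance two of $Z$. Let $W$ be the set of voxels in near cells that are unsettled by the second half. It has at most $\alpha\ell$ voxels in each near cell. The following event $F_{Z,W}$ occurs:

- Every cell that is not near does not leak and ends in agreement with $\sigma$.
- Every voxel $x\notin W$ in a near cell is settled by the second half, with final state $\sigma_x$.

For fixed $Z$ and $W$, this event is independent of the staleness of the cells in $Z$. The first requirement involves clocks at other places, and the second involves clocks at later times.

The event $F_{Z,W}$ implies $X_{2T}=\sigma$ outside $W$. Lemma 1 gives

$$\Pr(F_{Z,W})\le e^{5C_0\alpha\ell|Z|}\Pr(X_{2T}=\sigma).$$

There are at most $e^{5\psi(\alpha)\ell|Z|}$ choices of $W$. All cells of $Z$ are stale with probability at most $e^{-\gamma'\ell|Z|/3}$. So $Z$ contributes at most $e^{-\gamma'\ell|Z|/6}\Pr(X_{2T}=\sigma)$. Summing over $Z$ and adding the defects,

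$$\Pr(\text{some stale cell}\mid X_{2T}=\sigma)\le2\left[(1+e^{-\gamma'\ell/6})^L-1\right]\le\varepsilon/2$$

once $T\ge C\ln(L/\varepsilon)$.

If no cell is stale, the final state does not depend on $\eta$. Hence $g(\sigma)=\Pr(X_{2T}=\sigma,\text{ no stale cell})$ is independent of $\eta$, and

$$g(\sigma)\le\langle\sigma|e^{2TH}|\eta\rangle\le g(\sigma)/(1-\varepsilon/2).$$

Averaging over $\eta$ puts $\pi(\sigma)$, and the propagator at all later times, between the same bounds. ∎

## Appendix D: From the steady state to the rate

Let $Y_i$ be the state after $i$ rings, and let $\tau=\min\{i\ge0:Y_i\in\mathcal B\}$. Then $\langle\tau_{\mathcal B}\rangle=\mathbb E\tau/\Lambda$. By stationarity,

$$a_i=\Pr\nolimits_\pi(Y_1,\dots,Y_i\notin\mathcal B)-\Pr\nolimits_\pi(Y_0,\dots,Y_i\notin\mathcal B)=\Pr\nolimits_\pi(\tau=i).$$

Take $L$ large. Put $n=4L^3$ and $J=\lfloor e^{c'L}\rfloor$, with $c'$ a sufficiently small constant.

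**Visits after many rings.** Let $i=\lceil L/2\rceil$. At time $i/\Lambda\ge1/4$, exactly $i$ rings have occurred with probability at least $c/\sqrt L$, independently of $Y$. Eq. (3) and the Markov property then give, from any initial state,

$$\Pr(Y_i\in\mathcal B)\le Ce^{-cL}\qquad(i\ge L/2).\tag{D1}$$

From $\mathcal A$ this holds for all $i$, since a ring changes at most two voxels.

**Quick returns.** Let $i<L/2$, and fix a reaction $s\to s'$ with $s\in S_B$ and $s'\notin S_B$. Mark a voxel if exactly one of the first $i$ rings involves it, and that ring belongs to its own clock and maps $s$ to $s'$.

The expected number of marked voxels is at least $cLi\Lambda^{-1}(1-3/\Lambda)^{i-1}\ge ci$. Changing one ring changes this number by at most four. By the bounded-differences inequality, it exceeds half its mean except with probability $e^{-ci}$.

If a marked voxel starts in state $s$, then $Y_i\notin\mathcal B$. The marks are independent of $Y_0$. Under $\pi(\cdot|\mathcal B)$, each voxel is in state $s$ with probability at least $e^{-C_0}$, given the others. Together with (D1), this shows for all $i$ that

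$$\Pr\nolimits_\pi(Y_i\in\mathcal B\mid Y_0\in\mathcal B)\le Ce^{-c\min(i,L)}.\tag{D2}$$

Choose a large constant $m_0$. Given $Y_0\in\mathcal B$, (D2) shows that with probability at least $1/2$ there is no visit at steps $m_0+1,\dots,m_0+J$. In that case some visit at a step $i\le m_0$ is followed by $J$ steps outside $\mathcal B$. Hence $(m_0+1)a_J\ge\pi(\mathcal B)/2$. Summing (D2) once more, we obtain

$$c\,\pi(\mathcal B)\le a_i\le\pi(\mathcal B),\qquad0\le a_m-a_i\le Ce^{-cm}\pi(\mathcal B)\tag{D3}$$

for $m\le L$ and $m\le i\le J$.

**The mean passage time.** By (R), all voxels settle in time $L^2$ except with probability $CLe^{-\gamma L^2}$. That time contains more than $n$ rings with probability at most $e^{-cL^3}$. So after $n$ rings the chain is within $\delta=e^{-cL^2}$ of $\pi$ in total variation, from any start.

Let $h(\eta)=\mathbb E_\eta\tau$ and $\bar h=\mathbb E_\pi\tau$. For any initial law and any $i$, the Markov property gives

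$$\mathbb E\tau=\mathbb E\min(\tau,i)+\mathbb E\,h(Y_i)-\mathbb E[h(Y_i);\tau\le i].\tag{D4}$$

Since $\Pr_\pi(\tau<i)\le i\pi(\mathcal B)$, we have $\bar h\ge c/\pi(\mathcal B)\ge e^{cL}$. Also $\max h\le n+\bar h+\delta\max h$, so $\max h\le2\bar h$. It follows that $\mathbb E\,h(Y_i)=\bar h[1+O(\delta)]$ for $i\ge n$, from any start.

Apply (D4) to $\pi$ with $i=J$. The term $\mathbb E\,h(Y_J)$ cancels $\mathbb E\tau$. Splitting the last term at $\tau=J-n$ leaves

$$J[1+O(J\pi(\mathcal B))]=\bar h\,[1+O(\delta)]\sum_{i\le J-n}a_i+O(n\pi(\mathcal B)\bar h).$$

By (D3), $\bar h\,a_L=1+O(e^{-cL})$.

Next apply (D4) to $p_0$ with $i=n$. By (D1), $\Pr(\tau\le n)\le Cne^{-cL}$, so $\mathbb E\tau=\bar h[1+O(e^{-cL})]$. Thus $k=\Lambda a_L[1+O(e^{-cL})]$, and (D3) gives Theorem 3(a).

**The plateau.** Let $j_s(t)$ be the flux into $\mathcal B$ at time $t$ from trajectories that avoided $\mathcal B$ during $[t-s,t]$. In the steady state it equals $\Lambda\,\mathbb E\,a_{N+1}$, where $N$ is Poisson with mean $\Lambda s$. For $1\le s\le e^{cL}$, we have $L\le N+1\le J$ except with probability $e^{-cL}$. The stationary value is therefore $k[1+O(e^{-cL})]$.

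Let $t_*$ be the time in Theorem 2, and let $2t_*+1\le t\le e^{cL}$. Starting from $p_0$, both $j_1(t)$ and $j_{t_*+1}(t)$ are within a factor $1\pm\varepsilon$ of their stationary values. Moreover,

$$j_{t_*+1}(t)-2k\Pr(\tau_{\mathcal B}\le t)\le j(t)\le j_1(t).$$

The subtracted term bounds the flux from trajectories that visited $\mathcal B$ before $t-t_*-1$, by Theorem 2 applied from that time. Finally, (D1) gives $\Pr(\tau_{\mathcal B}\le t)\le C\Lambda te^{-cL}$. This is exponentially small once the constant in $t\le e^{cL}$ is reduced, which proves Theorem 3(b). ∎

## Appendix E: A finite test for relaxation

Choose the time unit so that $2r_\pm\le1$ and $2dM\le1$. Each ring draws a uniform number $z\in[0,1]$. A voxel ring picks birth or death with equal probability and fires if $z<2r_\pm(n)$. A bond ring picks a direction with equal probability and fires if $z<2dn$, where $n$ is the occupancy of the source. Moves into a full voxel are suppressed.

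These maps preserve the coordinatewise order. Occupancies change by one, so only voxels where two ordered states agree need checking. At such a voxel the reactions coincide. An incoming hop in the lower state also occurs in the upper state, and an outgoing hop in the upper state also occurs in the lower state.

A voxel is thus unsettled exactly when the full and empty starts disagree there. That probability lies between $\Delta_{L,x}/M$ and $\Delta_{L,x}$. In particular, (R) implies the test in Theorem 4(a).

For the converse we use Holley's bootstrap [20]. Suppose a voxel is unsettled by a window of length $s+t$. Then it is unsettled by the last $t$ units, and some voxel at the base of its cone is unsettled by the first $s$ units. These two periods are independent.

The cone has size at most $1+N$, with $N$ Poisson of mean $2t$. Also $\mathbb E(1+N-7t)_+\le\mathbb E\,e^{N-7t}\le e^{-3t}$. Hence

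$$\theta_L(s+t)\le\left[7t\,\theta_L(t)+e^{-3t}\right]\theta_L(s).\tag{E1}$$

If $\theta_L(t)\le1/(8t)$ for one $t\ge1$, the bracket is below $0.93$, and iteration gives exponential decay.

By Eq. (2), a voxel behaves as in the subchain within distance $8t$ of it, except with probability $2e^{-8t}$. The test therefore gives $\theta(t)\le1/(9t)+2e^{-8t}\le1/(8t)$, which proves (a).

For (b), use $\Delta_{L,x}(t)\le M2^{-\lfloor t/t_{\rm mix}(L)\rfloor}$. This is $o(1/t)$ uniformly over $L\le16t+1$.

For (c), the voxels are independent at $d=0$, so the test holds for some $t$. It consists of finitely many strict inequalities that are continuous in $d$. ∎

## Appendix F: The strongly coupled bistable regime

We prove Theorem 4(d) by a block construction in the manner of Durrett and Neuhauser [21]. Related ergodicity results for rapidly stirred spin systems appear in [22]. Here time is in the units of Eq. (1), so clocks ring at rate $O(V)$.

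Let $\rho=\rho_+$ if $\rho_0<(\rho_-+\rho_+)/2$, and $\rho=\rho_-$ otherwise. Fix $\delta,g>0$ such that $\rho>2\delta$ and $f'\le-2g$ on $[\rho-2\delta,\rho+2\delta]$. Choose $\mu_1(d)$ so that, for $\mu\ge\mu_1$, we have $\mu/2>\rho_++2\delta$ and $f(u)\le-(2d+1)\mu$ for all $u\ge\mu/2$.

### 1. Deterministic spreading

Consider the rate equation

$$\dot u_x=d(u_{x+1}-2u_x+u_{x-1})+f(u_x).\tag{F1}$$

**Claim.** *For $d\ge d_1$ there are integers $r,R$ with $R>r+1$, and a time $s\ge1$, with the following property. Suppose $u$ takes values in $[0,\mu]$, solves (F1) for $|x|<R$, and starts within $2\delta$ of $\rho$ on $|x|\le r$. Then it is within $\delta$ of $\rho$ on $|x|\le r+1$ during $[s,2s]$.*

Eq. (F1) obeys a comparison principle. By Gronwall's inequality, the effect of distant data over a bounded time tends to zero with the distance. It thus suffices to work on $\mathbb Z$ and obtain accuracy $\delta/2$. We treat $\rho=\rho_+$. The other case follows by reversing inequalities.

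For small $\zeta>0$, the cubic $f-\zeta$ has roots $\tilde\rho_-<\tilde\rho_0<\tilde\rho_+$ with $\tilde\rho_-<\rho_-$ and $\rho-\delta/2<\tilde\rho_+<\rho$. The classical front

$$U(\xi)=\tilde\rho_-+\frac{\tilde\rho_+-\tilde\rho_-}{1+e^{\lambda\xi}},\qquad\lambda=(\tilde\rho_+-\tilde\rho_-)\sqrt{c_2/2},$$

solves $U''+vU'+f(U)=\zeta$, with speed $v=\sqrt{c_2/2}\,(\tilde\rho_++\tilde\rho_--2\tilde\rho_0)>0$.

Put $\phi_x(t)=U\big((|x|-r')/\sqrt d-vt\big)$. Replacing $U''$ by the second difference makes an error of at most $\sup|U''''|/(12d)$. Choose $d_1$ to make this at most $\zeta/2$. The kink at $x=0$ adds at most $\zeta/2$ when $r'$ is large. So $\phi$ is a subsolution of (F1).

Comparison with spatially constant solutions gives a time $s_0$ after which $(\tilde\rho_-+\rho_-)/2\le u\le\rho+\delta/2$ everywhere. We also take $s_0$ large enough that the constant solution started at $\rho-2\delta$ exceeds $\tilde\rho_+$. By locality, $u_x(s_0)\ge\tilde\rho_+$ for $|x|\le r-r_0$, where $s_0$ and $r_0$ do not depend on $r$.

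For $r-r'$ large, it follows that $u(s_0)\ge\phi(0)$. Then $u_x(s_0+t)\ge\phi_x(t)\to\tilde\rho_+$, which proves the claim.

### 2. Stochastic spreading

Put $w=\lceil\ln^2V\rceil$ and $T=7ws$. Divide the chain into blocks with widths in $[w,2w]$, and time into periods of length $T$. Call a block *healthy* if the trajectories from the full and empty chains agree on it and have $|n_x/V-\rho|\le2\delta$ there.

For a given block and period, run an upper and a lower process on the seven blocks centered on it. On the central block they start at the largest and smallest healthy values. Elsewhere they start at $M$ and $0$, and the voxels outside the seven blocks are frozen at those values. If the central block starts healthy, these processes bracket both true trajectories.

Call the block *active* in that period if, at time $T$, the two processes agree and lie within $2\delta$ of $\rho$ on the three central blocks. A healthy active block makes itself and its neighbors healthy. Activity depends only on the clocks touching the seven blocks during that period. We show that

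$$\Pr(\text{inactive})\le\epsilon_V\equiv e^{-c\ln^2V}.\tag{F2}$$

The martingale part of $n_x/V$ has jumps of size $1/V$ at rate $O(V)$. By the exponential martingale inequality, its increments over times up to $2s$ stay below any fixed tolerance, throughout the region and period, except with probability $e^{-cV}$. Suppose they do.

Above $\mu/2$, the drift of $n_x/V$ is at most $-\mu+O(1/V)$, whatever the neighbors do. So every unfrozen voxel is below $3\mu/4$ from time $1$ on, and those of the central block are below it throughout.

Where no voxel is full, $n/V$ satisfies the integral form of (F1), up to the martingale and an $O(1/V)$ error. An end of the chain is handled by mirror reflection. By Gronwall's inequality, the claim applies to $n/V$ with $2\delta$ in its conclusion. Apply it first in the middle of the central block, and again at times $s,2s,\dots$. The stretch near $\rho$ gains a voxel on each side every time. Both processes therefore lie within $2\delta$ of $\rho$ on the five central blocks during $[6ws,7ws]$.

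While they do so, their difference $D_x\ge0$ has drift at most $d(D_{x+1}-2D_x+D_{x-1})-gD_x$. Choose $a>0$ with $2d(\cosh a-1)\le g/2$. For $x_0$ in the three central blocks, put

$$\Psi=\sum_{|x-x_0|<w}e^{-a|x-x_0|}D_x .$$

Its drift is at most $-g\Psi/2+CVe^{-aw}$. Apply Dynkin's formula from time $6ws$, killing the pair if it leaves the $2\delta$ range. This gives $\Pr(D_{x_0}(T)\ge1,\text{ not killed})\le CVe^{-cw}$. A sum over $x_0$ proves (F2).

### 3. Loss of memory

In each period a block is *seeded* with probability at least some $p\in(0,1/4]$, which may depend on $V$ but not on $L$. Seeding means that no bond touching the block rings, and that its voxel clocks empty each voxel from any state and then add $\lfloor\rho V\rfloor$ molecules. A seeded block ends the period healthy.

Fix a voxel $x$, and number the periods backward from time $nT$. Let $W_0$ consist of the block of $x$. Let $W_i$ consist of the blocks that are active in period $i$ and equal or adjacent to a block of $W_{i-1}$. If $x$ is unsettled at time $nT$, every block of $W_i$ is unhealthy at time $(n-i)T$. There are then two cases.

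If $W_n\ne\emptyset$, the leftmost block of $W_{i-1}$ was not seeded in period $i$, for every $i\le n$. The set $W_{i-1}$ depends only on later clocks. This case therefore has probability at most $(1-p)^n$.

Otherwise $W_i$ is first empty at some $i\le n$. This has probability at most $(C\epsilon_V^c)^i$, by the contour argument for finitely dependent oriented percolation [23]. Specifically, adjoin to each block of the cluster its three candidates in the next generation. The outer contour of this set has some length $m\ge2i$ and runs along at least $m/6$ inactive blocks. A fixed fraction of these are independent, and there are at most $C^m$ choices of contour and blocks. We take $L\ge L_0(n)$, so that at most one end of the chain is within reach, and remove that end by reflection.

In this second case, some voxel at the base of the cone of $x$ is unsettled at time $(n-i)T$. Whether a given voxel is unsettled then depends only on earlier clocks. The cone has root-mean-square size at most $CVTi$. The Cauchy–Schwarz inequality gives

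$$\theta_L(nT)\le(1-p)^n+\sum_{i=1}^nCVTi\,(C\epsilon_V^c)^{i/2}\,\theta_L((n-i)T).$$

By (F2), the coefficients are at most $4^{-i}$ for large $V$. Induction then gives $\theta_L(nT)\le2(1-p)^n$.

Fix $n$ large enough that (E1), converted to clock units, is a contraction. This gives exponential decay uniformly over $L\ge L_0(n)$. The finitely many shorter chains are irreducible, so their $\Delta_{L,x}$ also decay exponentially. Hence (R) holds. ∎
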